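# Quantifiers, involutions, and the limits of theory combination

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nelson–Oppen, shiny and polite methods combine decision procedures for quantifier-free formulas. We determine what is left of theory combination when quantifiers are allowed. Every theory receives a level from 0 to 3, according to whether the relations it defines on the shared sort can be built from equality, from unary predicates, from unary predicates and one involution, or from none of these. We prove that: (i) the union of *any* theory of level 3 with *any* theory of level at least 2 is undecidable, in the one-sorted case already for three quantifier blocks over pure formulas; (ii) theories of level at most 2 satisfy a sharp analogue of the Nelson–Oppen theorem; and (iii) the theories that can be combined with every decidable theory are exactly the gentle theories of level 0.

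## 1 Introduction

In 1979, Nelson and Oppen showed how to decide the union of two theories over disjoint signatures, given a decision procedure for each [12]. Their method needs both theories to be stably infinite. Later methods traded this requirement for shininess [22], strong politeness [17, 10] or gentleness [7].

These properties are now well understood. Przybocki, Toledo and Zohar finished charting the relations among eight combination properties, and pointed to the underlying question of when combination is possible at all [14]. They went on to prove that the classical methods are sharp [15], and further sharp methods have followed [24, 25].

All of these results concern quantifier-free formulas, whereas verification conditions often quantify over formulas that mix theories. It has long been known that such quantifiers can be fatal. The first-order theories of two equivalence relations and of two linear orders are undecidable [5], and so is that of an infinite cancellative groupoid with an extra unary predicate [8]. These examples do not tell us which theories can be combined. In particular, they leave room for a condition, playing the role of stable infiniteness or shininess, under which interesting theories combine even with quantifiers.

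In this paper, we identify these conditions and show how little they allow. We sort all theories into four *levels*. On the shared sort, a theory of level 0 defines only what equality defines. Level 1 adds unary predicates, and level 2 adds a single involution. Everything else has level 3, including the usual theories of orders, arithmetic, fields and uninterpreted functions.

Our main result is that a theory of level 3 can never be combined with a theory of level 2 or 3. Nothing else is assumed about the two theories: they may be incomplete, many-sorted, or over infinite signatures. Together with matching positive results, this gives Table 1.

| | $T_2$: level 0 | level 1 | level 2 | level 3 |
|---|---|---|---|---|
| $T_1$: level 0 | yes | yes | yes | yes |
| level 1 | | yes | yes | iff $T_2$ stays decidable with $k$ infinite colours |
| level 2 | | | yes | **no** |
| level 3 | | | | **no** |

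**Table 1.** Is the first-order theory $T_1\oplus T_2$ decidable? The negative entries hold for all theories. The other entries are stated here for complete, decidable, one-sorted theories with finite signatures and infinite models. The number $k$ depends only on $T_1$.

Three consequences stand out. First, apart from theories that are essentially unary, the only pairs that can be combined are pairs of coloured involutions. Second, the Nelson–Oppen and shiny theorems both have counterparts for quantified formulas, and these are sharp in the sense of [15]. Third, the failure occurs early: for one-sorted theories, the prefix $\exists^*\forall^*\exists^*$ suffices, and in general it cannot be shortened to $\exists^*\forall^*$.

The closest earlier work is by Braunfeld and Laskowski [4]. They overlay two structures on one domain and determine when the result can define all graphs after *further unary predicates* are added. We borrow their strategy of overlaying unavoidable configurations. In theory combination no extra predicates are available, and the dividing line is different: two structures of bounded degree always have a tame overlay in their sense, but usually an undecidable one. The levels also recall Shelah's four second-order quantifiers [19], where arbitrarily many copies of a relation may be used. We have only one copy of each theory.

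Section 3 proves the undecidability theorem. Sections 4 and 5 prove the counterparts of the Nelson–Oppen and shiny theorems. Section 6 derives Table 1, and Section 7 lists what remains open. The longer proofs are in the appendix.

## 2 Preliminaries

### 2.1 Many-sorted logic

Signatures are many-sorted, countable and effectively presented, and domains are non-empty. A *theory* is a set of sentences. "Definable" always allows parameters. An *instance* of $\varphi(\bar x;\bar y)$ is a relation $\varphi(\bar x;\bar b)$. Graphs are simple and undirected.

Every signature has a distinguished sort $\sigma$. The *combination* $T_1\oplus T_2$ is the union of the two theories, renamed so that their signatures $\Sigma_1,\Sigma_2$ share only $\sigma$ and its equality. All other sorts are *private*. For one-sorted theories, this is ordinary disjoint combination.

A formula is *pure* if it is a $\Sigma_1$-formula or a $\Sigma_2$-formula. An *$\exists$-formula* is a block of existential quantifiers followed by a Boolean combination of pure formulas. We define *$\exists\forall$-sentences* and *$\exists\forall\exists$-sentences* in the same way. When both theories eliminate quantifiers, these are the usual prefix classes.

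Let $\mathcal A_1,\mathcal A_2$ be countable models of $T_1,T_2$ whose domains $X_1,X_2$ of sort $\sigma$ are infinite. Identifying $X_1$ with $X_2$ along a bijection gives a model of $T_1\oplus T_2$, which we call a *superposition*.

### 2.2 Theory combination properties

A theory $T$ is *FO-decidable* if the set of $T$-satisfiable first-order sentences is decidable. Two theories are *FO-combinable* if their combination is FO-decidable.

$T$ *decides infinity* if the following problem is decidable. We are given formulas $\gamma(\bar w),\psi_1(x,\bar w),\dots,\psi_m(x,\bar w)$, with $m\ge0$ and $x$ of sort $\sigma$. We ask whether some model of $T$ has a tuple that satisfies $\gamma$ and makes every $\psi_j$ define an infinite set. This adapts infinite decidability [1, 23], and the case $m=0$ is FO-decidability.

Let $\mathrm{Spec}_T(\theta)$ be the set of cardinalities of $\sigma$ in countable models of $T\cup\{\theta\}$. Adapting [7], we call $T$ *FO-gentle* if an algorithm, given any sentence $\theta$, presents $\mathrm{Spec}_T(\theta)$ either as a finite set of positive integers or as the complement of such a set in $\{1,2,\dots\}\cup\{\aleph_0\}$.

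**Definition 1.** A *frame* in a structure $\mathcal A$ consists of finitely many definable subsets of $\sigma^{\mathcal A}$ and a definable function $f:\sigma^{\mathcal A}\to\sigma^{\mathcal A}$ with $f\circ f=\mathrm{id}$.

Let $\bar x$ have sort $\sigma$, and let $\bar y$ have arbitrary sorts. The frame *describes* $\varphi(\bar x;\bar y)$ if every instance of $\varphi$ is defined by a quantifier-free formula built from equality, the sets of the frame, $f$, and constants for elements of $\sigma^{\mathcal A}$.

A theory has *level at most 2* if, in each of its models, every finite set of formulas is described by a single frame. It has *level at most 1* if frames with $f=\mathrm{id}$ suffice. It has *level 0* if frames with $f=\mathrm{id}$ and only finite sets suffice. All other theories have *level 3*.

For complete one-sorted theories, level at most 1 corresponds to being *purely monadic* in the terminology of [4].

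**Example 1.**

- Pure equality, fixed-width bit-vectors, and the theory of a private sort of ordered pairs over $\sigma$ have level 0.
- For $1\le k\le\omega$, let $\mathrm{Col}_k$ be the theory of $k$ pairwise disjoint infinite unary predicates $Q_1,Q_2,\dots$, which cover the domain if $k$ is finite. For $k\ge2$ it has level 1.
- The theory $T_{\mathrm{inv}}$ of an involution without fixed points on an infinite set has level 2. Like $\mathrm{Col}_k$, it eliminates quantifiers effectively and decides infinity.
- A theory has level 3 if, in some model, $\sigma$ is infinite and carries a definable linear order, group operation, or injective function without cycles.

For the last item, note that none of these relations is preserved by a non-identity permutation of finite support. A relation described by a frame on an infinite set always is: exchange two suitable orbits of $f$.

## 3 Theories of level 3 combine only with unary theories

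**Theorem 1.** *Let $T_1$ have level at least 2 and let $T_2$ have level 3. Then no decidable set contains every $T_1\oplus T_2$-satisfiable sentence and no unsatisfiable sentence. If both theories are one-sorted, this already holds for $\exists\forall\exists$-sentences.*

In particular, neither $T_1\oplus T_2$ nor any weaker theory over its signature is FO-decidable. We first find one of five patterns in a model of each theory, and then superpose the patterns so as to code graphs.

### 3.1 Five patterns

**Definition 2.** Let $\mathcal A$ be a countable structure and $X=\sigma^{\mathcal A}$. The first three patterns consist of pairwise disjoint infinite sets $P_0,P_1,\dots\subseteq X$, which need not be definable, and the following data.

- *Equality pattern:* a definable relation $\varphi(x,y)$ and distinct $b_0,b_1,\dots\in X\setminus\bigcup_iP_i$ such that, for $a\in P_i$, $\varphi(a,b_j)$ holds iff $j=i$.
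- *Order pattern:* the same, with $j\le i$ in place of $j=i$.
- *Set pattern:* a formula $\varphi(x;\bar y)$ such that, for each $n$, the intersections of its instances with $P_0\cup\dots\cup P_n$ are exactly the subsets that differ finitely from a union of some of $P_0,\dots,P_n$.

Each of these also includes three pairwise disjoint infinite definable *spare sets* $Z,K,J\subseteq X$, which avoid all the $P_j$ and $b_j$. The other two patterns are as follows.

- *Edge pattern:* a definable graph on $X$ in which infinitely many connected components contain an edge.
- *Triangle pattern:* a definable graph on $X$ in which infinitely many connected components contain a triangle.

Every triangle pattern is an edge pattern.

**Theorem 2.** *A theory of level at least 2 has a countable model with an equality, order, set or edge pattern. A theory of level 3 has a countable model with an equality, order, set or triangle pattern. For one-sorted theories, the set pattern can be omitted from both lists.*

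The proof asks whether some formula has infinitely many instances that pairwise differ on infinite sets. If so, we find one of the first three patterns. If not, and there is no triangle pattern, then algebraic closure gives each element at most one partner, and this produces the involution.

### 3.2 Coding graphs

Fix countable models $\mathcal A_1,\mathcal A_2$ of $T_1,T_2$, with $X_1,X_2$ infinite. Formulas below may have extra free variables, whose values we call parameters.

**Definition 3.** The pair $(\mathcal A_1,\mathcal A_2)$ *codes all graphs* if there is a formula $E(\bar u,\bar v)$ with the following property. For every non-empty finite graph $G$, there are a superposition, parameters, and a map $h$ from a set $D$ of tuples onto the vertices of $G$, such that $E(\bar u,\bar v)$ holds iff $\bar u,\bar v\in D$ and $h(\bar u),h(\bar v)$ are adjacent.

The pair *codes coloured graphs* if from $k$ one can compute formulas $C_1(\bar u),\dots,C_k(\bar u),E(\bar u,\bar v)$ with the following property. For every finite 4-regular graph with vertices coloured by $1,\dots,k$, there are a superposition, parameters, and a map $h$ from a set $D$ onto the vertices, such that $C_t$ defines the preimage of colour $t$, and $E$ defines the preimage of adjacency on $D$.

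A coding is *existential* if its formulas are $\exists$-formulas.

A reduction from the domino problem gives the following.

**Lemma 1.** *If the pair codes all graphs or codes coloured graphs, then the first conclusion of Theorem 1 holds for $T_1\oplus T_2$. If the coding is existential, it holds for $\exists\forall\exists$-sentences.*

The obstacle to coding is that a superposition must place every element, including those outside the patterns, about which we know nothing. The spare sets let us put these elements out of sight.

**Lemma 2.** *Let $Z_i\subseteq X_i$ be infinite and let $L_i\subseteq X_i\setminus Z_i$, for $i=1,2$. Every bijection $L_1\to L_2$ extends to a superposition in which the identified set $L$ is exactly the complement of $Z_1\cup Z_2$.*

*Proof.* Identify $X_1\setminus(Z_1\cup L_1)$ with a subset of $Z_2$, and $X_2\setminus(Z_2\cup L_2)$ with a subset of $Z_1$, leaving infinitely many elements of each $Z_i$ unused. Then identify the two remainders. ∎

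With this, one structure can supply the other with an arbitrary matching. The spare sets of $\mathcal A_i$ are written $Z_i,K_i,J_i$, and the other data of the pattern of $\mathcal A_2$ carry primes.

**Lemma 3.** *Suppose $\mathcal A_1$ has an equality, order or set pattern, and $\mathcal A_2$ has an equality, order or edge pattern. There is a formula $\mu(x,y)$ such that every family of disjoint two-element subsets of $X_1\setminus(Z_1\cup K_1)$ is defined by $\mu$ in some superposition. If the pattern of $\mathcal A_2$ is an equality or edge pattern, $\mu$ is an $\exists$-formula.*

*Proof.* For an equality or order pattern, identify the $j$th pair with two elements of $P'_j$, and identify a fresh element of $K_1$ with $b'_j$. Apply Lemma 2. Let $\mu(x,y)$ say that $x,y$ are distinct elements of $L\setminus K_1$ and, respectively,
$$\exists z\in L\cap K_1.\ \varphi'(x,z)\wedge\varphi'(y,z)\qquad\text{or}\qquad\forall z\in L\cap K_1.\ \varphi'(x,z)\leftrightarrow\varphi'(y,z).$$

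For an edge pattern $\Gamma$, identify the pairs with edges, and the other elements of $X_1\setminus Z_1$ with single vertices. Use a new component each time, and leave infinitely many components unused. Identify $Z_1$ with the rest of $X_2$. Take $\mu(x,y)$ to be $x\notin Z_1\wedge y\notin Z_1\wedge\Gamma(x,y)$. ∎

A matching and an equality or order pattern suffice to code graphs.

**Lemma 4.** *If $\mathcal A_1$ has an equality or order pattern, and $\mathcal A_2$ has an equality, order or edge pattern, then the pair codes all graphs existentially.*

With a set pattern, we first define finiteness and then use infinite sets as vertices.

**Lemma 5.** *If $\mathcal A_1$ has a set pattern and $\mathcal A_2$ has any pattern, then the pair codes all graphs.*

In the last case there may be no spare sets. We attach the unwanted elements in a tree-like way, and recognize the wanted ones because they lie on short closed walks.

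**Lemma 6.** *If $\mathcal A_1$ has an edge pattern and $\mathcal A_2$ has a triangle pattern, then the pair codes coloured graphs existentially.*

### 3.3 Back to Theorem 1

*Proof of Theorem 1.* Choose $\mathcal A_1,\mathcal A_2$ and their patterns by Theorem 2. Coding is symmetric in the two structures. If either pattern is a set pattern, apply Lemma 5. Otherwise, if either is an equality or order pattern, apply Lemma 4. In the remaining case, Lemma 6 applies. Now use Lemma 1. For one-sorted theories the first case can be avoided, so the coding is existential. ∎

The last quantifier block in Theorem 1 cannot be dropped. The theory DLO of dense linear orders without endpoints has level 3, and yet we have the following.

**Proposition 1.** *Satisfiability of $\exists\forall$-sentences in $\mathrm{DLO}\oplus\mathrm{DLO}$ is decidable.*

## 4 Theories of level at most 2 combine with each other

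The first step is to replace a theory by a frame. This takes some work, because a sentence may quantify over private sorts inside mixed subformulas. We write $\beta[F]$ for the result of substituting the formulas $F$ for the frame symbols in $\beta$.

**Lemma 7.** *Let $T$ be a $\Sigma$-theory of level at most 2, and let $\Sigma'$ share only $\sigma$ with $\Sigma$. Let $\theta$ be a $(\Sigma\cup\Sigma')$-sentence and $\mathcal A$ an $\omega$-saturated model of $T$. Then there are:*

- *a $\Sigma$-formula $\gamma(\bar w)$ that holds of some tuple $\bar a$ in $\mathcal A$,*
- *$\Sigma$-formulas $F(\bar w)$ that define a frame whenever $\gamma(\bar w)$ holds, and*
- *a sentence $\beta$ over $\Sigma'$ and the frame symbols,*

*such that $\gamma(\bar w)\to(\theta\leftrightarrow\beta[F(\bar w)])$ is logically valid. If $T$ has level at most 1, the involution is the identity. If $T$ has level 0, the sets of $F(\bar a)$ are also finite.*

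The *colour* of an element $x$ in a frame records which sets contain $x$, which contain $f(x)$, and whether $f(x)=x$. The *profile* of the frame gives the size of each colour, as a natural number or $\infty$. Countable frames with the same profile are isomorphic, as one sees by matching the orbits of $f$.

Two involutions generate only paths and cycles, so Rabin's theorem applies to them.

**Lemma 8.** *Given a one-sorted sentence over unary predicates and two unary functions, and a list of predicates, it is decidable whether the sentence has a model in which both functions are involutions and the listed predicates are infinite.*

We obtain the counterpart of the Nelson–Oppen theorem, together with its sharpness.

**Theorem 3.** *Let $\mathfrak P$ be the class of theories that have level at most 2 and decide infinity. An FO-decidable theory is FO-combinable with every member of $\mathfrak P$ if and only if it belongs to $\mathfrak P$.*

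*Proof.* Let $T_1,T_2\in\mathfrak P$. The $T_1\oplus T_2$-unsatisfiable sentences are computably enumerable, so it suffices to enumerate the satisfiable ones.

A *certificate* for $\theta$ consists of $\Sigma_i$-formulas $\gamma_i(\bar w_i),F_i(\bar w_i)$ and a profile $p_i$ for $i=1,2$, and a sentence $\beta$ over the symbols of the two frames. It also contains formal proofs that $\gamma_i$ makes $F_i$ a frame, and that $\gamma_1\wedge\gamma_2\wedge\beta[F_1,F_2]$ implies $\theta$. We accept the certificate if:

1. for each $i$, some model of $T_i$ has a tuple satisfying $\gamma_i$ at which $F_i$ has profile $p_i$; and
2. $\beta$ has a model consisting of two frames with profiles $p_1,p_2$.

Condition 1 is decidable because $T_i$ decides infinity. Condition 2 is decidable by Lemma 8, after naming the colours by fresh predicates.

If a certificate is accepted, choose the three models to be countable. Frames with equal profiles are then isomorphic, so we can transport the models of $T_1$ and $T_2$ onto the model of $\beta$. This gives a model of $T_1\oplus T_2$ and $\theta$. Conversely, if there is such a model, take an $\omega$-saturated one. Apply Lemma 7 to $T_1$, and then to $T_2$ with $\Sigma'$ the symbols of the first frame. This gives an accepted certificate.

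Now let $T$ be FO-decidable and FO-combinable with every member of $\mathfrak P$. As $T_{\mathrm{inv}}\in\mathfrak P$, Theorem 1 shows that $T$ has level at most 2. Also $\mathrm{Col}_\omega\in\mathfrak P$. For $m\ge1$, the sentence
$$\exists\bar w.\ \gamma(\bar w)\wedge\bigwedge_{j=1}^m\forall x.\,\big(Q_j(x)\to\psi_j(x,\bar w)\big)$$
is $T\oplus\mathrm{Col}_\omega$-satisfiable iff some tuple satisfying $\gamma$ in a model of $T$ makes all the $\psi_j$ infinite. Indeed, finitely many infinite sets have pairwise disjoint infinite subsets that leave infinitely many elements over. Thus $T$ decides infinity. ∎

## 5 Universally combinable theories have level 0

Among one-sorted theories, the shiny ones are exactly those that combine with every decidable theory in the quantifier-free setting [15]. Shininess is of no help with quantifiers: the theory of linear orders is shiny [22] and FO-decidable [16], but has level 3. The right property is the following.

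**Theorem 4.** *An FO-decidable theory is FO-combinable with every FO-decidable theory if and only if it has level 0 and is FO-gentle.*

The theory of the random graph rules out level 1. For gentleness, we adapt the method of test theories from [15].

## 6 Completing the picture

The effectiveness condition of Theorem 3 is often automatic.

**Lemma 9.** *Let $T$ be a one-sorted theory of level at most 2 over a finite signature. If $T$ is complete or finitely axiomatized, then it decides infinity.*

Theorems 1 and 3 therefore give a criterion that does not mention computability.

**Corollary 1.** *Let $T_1,T_2$ be one-sorted theories of level at least 2 over finite signatures, each complete or finitely axiomatized. They are FO-combinable if and only if both have level exactly 2.*

The next theorem gives all the entries of Table 1.

**Theorem 5.** *Let $T_1,T_2$ be complete, FO-decidable, one-sorted theories with finite signatures and infinite models. Let their levels be $\ell_1\le\ell_2$.*

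1. *If $\ell_1=0$ or $\ell_2\le2$, they are FO-combinable.*
2. *If $\ell_1\ge2$ and $\ell_2=3$, they are not FO-combinable.*
3. *If $\ell_1=1$, there is a largest number $k$ of pairwise disjoint infinite definable subsets of a model of $T_1$. The theories are FO-combinable iff $\mathrm{Col}_k\oplus T_2$ is FO-decidable.*

**Remark 1.** For levels $(1,3)$, the levels alone cannot settle the answer. It is positive when $T_2=\mathrm{DLO}$, because the monadic second-order theory of $(\mathbb Q,<)$ is decidable and expresses finiteness [16]. It is negative when $T_2$ is the theory of the random graph (Appendix J).

## 7 Conclusion

With quantifiers, the main obstacle to combination is the structure that the theories define on the shared sort. Two theories can be FO-combinable only if one of them is essentially unary or both are essentially coloured involutions. Within these limits, the Nelson–Oppen and shiny theorems have sharp counterparts.

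Three questions remain. We have treated one shared sort, and several shared sorts allow structure to be carried from one to another. Proposition 1 shows that $\exists\forall$-sentences have a different boundary, which we have not located. Finally, we do not know whether the condition in Theorem 5(3) depends on $k$ once $k\ge2$.

## A Extended preliminaries

We use basic model theory as in [21]. A *monster model* $\mathfrak M$ is a sufficiently saturated and strongly homogeneous model, and parameter sets are small relative to it. A definable relation invariant under $\mathrm{Aut}(\mathfrak M/C)$ is definable over $C$. A type over a small model $M$ extends, over any larger set, to a type finitely satisfiable in $M$. We write $\bar a\equiv_C\bar b$ for equality of types over $C$.

We also use five published results.

**Fact 1** ([9]; see [2, Section 3.1]). *No decidable set of domino systems contains all those that tile the plane periodically and none of those that fail to tile $\mathbb N^2$.*

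**Fact 2** ([16]). *The monadic second-order theory of $\{0,1\}^*$ with its two successor functions is decidable, and finiteness of sets is expressible in it.*

**Fact 3** ([3]). *Let a group $H$ act on a set, and let $A$ be a subset for which $|hA\mathbin\triangle A|$ has a finite bound independent of $h\in H$. Then some $H$-invariant set differs finitely from $A$.*

**Fact 4** ([13]). *If a group acts with all orbits infinite, then for any finite sets $S,S'$ some element $g$ satisfies $gS\cap S'=\emptyset$.*

A formula $\varphi(x;\bar y)$ *shatters* $S$ if every subset of $S$ is the intersection of $S$ with an instance.

**Fact 5** ([6]). *Suppose the finite sets shattered by $\varphi(x;\bar y)$ in $\mathfrak M$ have bounded size. Then there is a formula $\psi(x;\bar z)$ such that, on every finite set $S$ with $|S|\ge2$, every instance of $\varphi$ agrees with $\psi(x;\bar c)$ for some tuple $\bar c$ from $S$.*

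## B Proof of Theorem 2

Work in a monster model $\mathfrak M$, and put $X=\sigma^{\mathfrak M}$. For subsets of $X$, write $A\approx B$ if $A\mathbin\triangle B$ is finite, and write $[A]$ for the class of $A$.

Let $x$ be a single variable of sort $\sigma$. A formula $\varphi(x;\bar y)$, possibly with parameters, is *thick* if its instances fall into infinitely many classes. Saturation gives:

$(*)$ If $\varphi$ is not thick, there are $d\in\mathbb N$ and finitely many instances such that every instance differs from one of them in at most $d$ points.

The first lemma is in the spirit of Laskowski's analysis of weakly minimal trivial theories [11].

**Lemma 10.** *Suppose that no formula is thick, and that no definable graph of bounded degree on $X$ has infinitely many triangles. Then, in every small $M\prec\mathfrak M$, every finite set of formulas is described by a frame. If no such graph has infinitely many edges, the involution can be taken to be the identity.*

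*Proof.* Put $\mathrm{cl}(B)=\mathrm{acl}(M\cup B)\cap X$.

*Step 1: two elements of $X\setminus\mathrm{cl}(B)$ with the same type over $M$ have the same type over $MB$.* For a parameter-free formula, $(*)$ with its bounds fixed is a first-order sentence, so the representative instances can be taken over $M$. Hence every $MB$-definable subset of $X$ differs finitely from an $M$-definable one. The difference lies in $\mathrm{cl}(B)$.

*Step 2: if $b\in X$ and $a\in\mathrm{cl}(Bb)\setminus\mathrm{cl}(B)$, then $b\in\mathrm{cl}(Ba)$.* Choose $\rho(x,y)$ over $MB$, true of $(a,b)$, with at most $d$ solutions $x$ for every $y$. The element $a$ has infinitely many conjugates over $MB$. As no formula is thick, there are distinct conjugates $a_0,\dots,a_d$ for which the sets $\rho(a_i,X)$ lie in one class. These sets have empty intersection, so they are finite. By conjugacy, $\rho(a,X)$ is finite.

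*Step 3: for $b\in X$, the set $\mathrm{cl}(Bb)\setminus\mathrm{cl}(B)$ has at most two elements.* By Step 2, any two of its elements are algebraic over each other and $MB$. They are therefore adjacent in some $MB$-definable graph of bounded degree. Three elements would form a triangle in a union of three such graphs, and their conjugates would give infinitely many triangles. Under the stronger hypothesis, the same argument leaves at most one element.

For $b\in X\setminus M$, let $b^*$ be the other element of $\mathrm{cl}(b)\setminus M$, if there is one. In all other cases put $b^*=b$.

*Step 4: $\mathrm{cl}(Bb)=\mathrm{cl}(B)\cup\{b,b^*\}$ for all $B$ and all $b\in X$.* Let $a\ne b$ lie in $\mathrm{cl}(\bar cb)\setminus\mathrm{cl}(B)$, with $\bar c$ from $B$. Then $a,b\notin\mathrm{cl}(\bar c)$. Choose $\bar d\equiv_M\bar c$ whose type over $M\bar cab$ is finitely satisfiable in $M$. Finite satisfiability gives $a,b\notin\mathrm{cl}(\bar c\bar d)$.

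By Step 1, $b\bar d\equiv_Mb\bar c$, so there is $a'$ with $a'b\bar d\equiv_Mab\bar c$. By Step 2, $b\in\mathrm{cl}(\bar da')$, and so $a'\notin\mathrm{cl}(\bar c\bar d)$. Thus $a,a',b$ all lie in $\mathrm{cl}(\bar c\bar db)\setminus\mathrm{cl}(\bar c\bar d)$, and Step 3 gives $a=a'$. Hence $a\in\mathrm{cl}(\bar db)$. By finite satisfiability, $a\in\mathrm{cl}(b)$, so $a=b^*$.

*Step 5: partners are given by involutions.* Let $\mathcal I$ be the set of $M$-definable involutions of $X$, including the identity. If $g\in\mathcal I$ and $b\notin M$, then $g(b)\in\{b,b^*\}$.

Conversely, suppose $b^*\ne b$. Take an $M$-definable graph of bounded degree with the edge $\{b,b^*\}$. All other neighbours of $b$ and $b^*$ lie in $M$, and we delete these finitely many vertices. Swapping the ends of each isolated edge then gives $g\in\mathcal I$ with $g(b)=b^*$. Under the stronger hypothesis $b^*=b$ always, and we use $\mathcal I=\{\mathrm{id}\}$ instead.

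*Step 6: describing instances.* Fix a tuple $\bar c$ of any sorts, and let $B=\bar c\cup\mathrm{cl}(\bar c)$. Call the following formulas *basic*:

- $x_i\in D$, with $D$ definable over $M$;
- $g(x_i)=x_j$, with $g\in\mathcal I$;
- $x_i=e$, with $e\in\mathrm{cl}(\bar c)$.

We claim that tuples $\bar a,\bar a'\in X^n$ that satisfy the same basic formulas have the same type over $MB$. By induction, and after applying an automorphism over $MB$, we may assume that they agree in the first $n-1$ places. By Steps 4 and 5,
$$\mathrm{cl}(Ba_1\dots a_{n-1})=\mathrm{cl}(\bar c)\cup\{g(a_i):g\in\mathcal I,\ i<n\}.$$
If $a_n$ or $a'_n$ is in this set, the basic formulas give $a_n=a'_n$. Otherwise Step 1 applies. This proves the claim.

By compactness, every instance $\varphi(\bar x;\bar c)$ is a Boolean combination of basic formulas. Replace the constants $e$ by variables. By saturation, finitely many of the resulting formulas suffice for all $\bar c$. So, for a finite set of formulas $\varphi$, we need only finitely many sets $D$ and finitely many $g_1,\dots,g_r\in\mathcal I$.

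*Step 7: one involution suffices.* Join $x$ to $g_i(x)$ whenever these differ. Points outside $M$ have degree at most 1. The points of degree at least 2 thus form a definable subset of $M$, which must be finite. Let $S$ consist of these points and their neighbours, and let $f$ swap the ends of the edges disjoint from $S$.

Outside the finite set $S$, each $g_i$ agrees with $f$ on $\{x:g_i(x)\ne x\}$ and is the identity elsewhere. So these sets, the sets $D$, and $f$ form a frame over $M$ that describes the given formulas. Finitely many quantifier-free formulas suffice, up to the choice of constants. The description is therefore a first-order statement over $M$, and it holds in $M$. ∎

The next lemma reduces the parameters of a thick formula to one variable. For the order property, a reduction of this kind is due to Simon [20].

**Lemma 11.** *If some $\varphi(x;y_1,\dots,y_n)$ with all $y_i$ of sort $\sigma$ is thick, then there is such a formula with $n=1$.*

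*Proof.* Suppose the least possible $n$ is at least 2. Let $C$ be the finite set of parameters of $\varphi$, and let $G=\mathrm{Aut}(\mathfrak M/C)$. Call a definable $A\subseteq X$ *moving* if $[A]$ has an infinite $G$-orbit. The sets that are not moving form a Boolean algebra containing the finite sets.

By compactness, the instances of $\varphi$ fall into more classes than there are types over $C$. So some instance $A=\varphi(X;\bar b,b)$ is moving, where $\bar b$ has length $n-1$.

The formula $\varphi(x;\bar b,y)$ is not thick. Hence the stabilizer $H$ of $[A]$ in $\mathrm{Aut}(\mathfrak M/C\bar b)$ has finite index. By $(*)$, each $hA$ with $h\in H$ is within $d$ points of one of finitely many sets in $[A]$, so $|hA\mathbin\triangle A|$ is bounded. Fact 3 gives an $H$-invariant $A'\approx A$.

The set $A'$ is definable and has finitely many conjugates over $C\bar b$. They generate a finite partition of $X$, whose equivalence relation $R(x,x';\bar b)$ is definable over $C\bar b$. Since $A'$ is a union of parts, some part is moving.

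Let $U$ be the union of the moving parts. It is infinite and definable over $C\bar b$. By the minimality of $n$, it is an instance of a formula over $C$ that is not thick. So the stabilizer $G_0$ of $[U]$ has finite index in $G$, and the classes of moving sets have infinite $G_0$-orbits. By Fact 4, there are $g_0,g_1,\dots\in G_0$ such that the finite sets
$$\{[g_iD]:D\text{ is a moving part}\}$$
are pairwise disjoint.

All the sets $g_iU$ are $\approx U$, so by saturation they have a common element $c$. For each $i$, we have $R(X,c;g_i\bar b)=g_iD$ for some moving part $D$. Thus $R(x,c;\bar y)$ is thick, and $\bar y$ has length $n-1$. This is a contradiction. ∎

**Lemma 12.** *If some formula is thick, then a countable elementary substructure of $\mathfrak M$ has an equality, order or set pattern. In the one-sorted case, one of the first two occurs.*

*Proof.* **Case I: some thick formula has all its variables of sort $\sigma$.** By Lemma 11, we may take it to be $\varphi(x,y)$. Choose a countably infinite set $R_0$ of elements whose instances lie in distinct classes. Any two of these instances are separated by a non-algebraic complete type over $R_0$ and the parameters of $\varphi$.

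Given an infinite $R_i\subseteq R_0$, choose such a type $p_i$ separating the instances of two elements of $R_i$. For infinitely many $b\in R_i$, it gives $\varphi(x,b)$ the same truth value $\varepsilon_i$. Let these $b$ form $R_{i+1}$, and choose $b_i\in R_i$ with the opposite value.

After passing to a subsequence and possibly negating $\varphi$, we have $\varphi(x,b_i)\in p_i$, and $\neg\varphi(x,b_j)\in p_i$ for $j>i$. By Ramsey's theorem, we may assume that the value for $j<i$ is constant too. Let $P_i$ be a countably infinite set of realizations of $p_i$. This is an equality or order pattern, except for the spare sets.

The set $\varphi(X,b_i)\setminus\varphi(X,b_{i+1})$ contains $P_i$ and avoids the other $P_j$. Take the first four of these sets, and make them disjoint by subtracting earlier ones. Pass to an infinite set of indices $j\ge4$ for which the $b_j$ all lie in the same one of the four sets, or all lie in none. Three of the sets are now spare. Take a countable elementary substructure containing all the chosen elements and parameters.

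**Case II: otherwise.** This case does not arise for one-sorted theories. Let $\varphi(x;\bar y)$ be thick, with its parameters absorbed into $\bar y$.

Suppose the finite sets it shatters have bounded size, and take $\psi$ from Fact 5. For every $m$, there are $m$ instances of $\varphi$ and a finite set on which any two of them differ in at least $m$ points. The same then holds for $\psi$. By compactness $\psi$ is thick, which puts us in Case I.

So, by saturation, $\varphi$ shatters a countably infinite set $Y$. Split $Y$ into four infinite pieces. Take instances cutting out the first three, and make them disjoint to obtain $Z,K,J$. Split the fourth piece into infinite sets $Y_0,Y_1,\dots$.

Take a countable elementary substructure $\mathcal A$ that contains $Y$ and the parameters of the spare sets. Include also parameters cutting out every subset of $Y$ that differs finitely from a finite union of the $Y_j$. The formula $\varphi$ has countably many instances in $\mathcal A$. By diagonalization, each $Y_j$ has an infinite subset $P_j$ in which every such instance is finite or cofinite. This is a set pattern. ∎

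*Proof of Theorem 2.* Take a model $M$ witnessing that the level is not at most 1 (respectively, not at most 2), and a monster model extending it. By Lemma 10, there is a thick formula, or a definable graph of bounded degree with infinitely many edges (respectively, triangles).

In the first case, use Lemma 12. In the second, the components are countable, while saturation gives uncountably many edges (triangles). Take a countable elementary substructure containing the parameters of the graph and edges (triangles) from infinitely many components. ∎

## C Proof of Lemma 1

Coding all graphs implies coding coloured graphs. Indeed, add $k$ new vertices, the $t$th adjacent to exactly the vertices of colour $t$. Let $C_t(\bar u)$ be $E(\bar u,\bar c_t)$, where the parameter $\bar c_t$ represents the $t$th new vertex. So assume that the pair codes coloured graphs.

Given a domino system, use as colours the pairs consisting of a tile and a *position* in $\mathbb Z_3^2$. Let $D(\bar u)$ be $\bigvee_tC_t(\bar u)$. Let $\mathrm{Right}(\bar u,\bar v)$ be $E(\bar u,\bar v)\wedge\bigvee(C_s(\bar u)\wedge C_t(\bar v))$, where the position of $t$ is that of $s$ plus $(1,0)$. Define $\mathrm{Up}$ in the same way with $(0,1)$.

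Let $\theta$ say that there are parameters for which:

1. $D$ is non-empty, and the $C_t$ are pairwise disjoint;
2. every tuple in $D$ has a Right-successor and an Up-successor;
3. if $\mathrm{Right}(\bar u,\bar v)$ and $\mathrm{Up}(\bar u,\bar u')$, then some $\bar v'$ satisfies $\mathrm{Up}(\bar v,\bar v')$ and $\mathrm{Right}(\bar u',\bar v')$;
4. no Right-pair or Up-pair carries mismatched tiles.

If the coding is existential, each condition is a conjunction of universally quantified implications between $\exists$-formulas. Then $\theta$ can be written as an $\exists\forall\exists$-sentence.

A periodic tiling gives a tiling of a torus $\mathbb Z_n^2$ with $3\mid n$. Coding this coloured 4-regular graph gives a superposition satisfying $\theta$. Conversely, in any structure satisfying $\theta$, conditions 1 and 2 provide the first row and column of a grid, and condition 3 fills in the rest. By condition 4, this tiles $\mathbb N^2$. A decidable set as in Theorem 1 would therefore contradict Fact 1. ∎

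## D Proof of Lemma 4

**Ordered matchings code all graphs.** Suppose we have $\exists$-formulas $\nu$ and $<$ that realize every finite linear order with a perfect matching. That is, in a suitable superposition, $\nu$ defines exactly the matching, and $<$ defines the order on the matched points.

Given a graph, list the following points from left to right:

- for each vertex $v$, a block consisting of $l_v$, one point $(v,e)$ for each edge $e$ at $v$, and $r_v$;
- two points $o,o'$;
- for each edge $e=uv$, a block $l_e,(e,u),(e,v),r_e$.

Match the two ends of each block, match $o$ with $o'$, and match $(v,e)$ with $(e,v)$. Put
$$\mathrm{In}(u,x):=\exists u'.\ \nu(u,u')\wedge u<x<u'\wedge(u'<o\vee o<u).$$
For a matched point $x$, this says that $u$ begins a block and $x$ is an inner point of it. The graph is now defined on the points $l_v$ by
$$u\ne v\wedge u<o\wedge v<o\wedge\exists xx'yy'w.\ \mathrm{In}(u,x)\wedge\nu(x,x')\wedge\mathrm{In}(w,x')\wedge\mathrm{In}(w,y')\wedge\nu(y',y)\wedge\mathrm{In}(v,y).$$

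**Case I: the patterns are not both order patterns.** After exchanging the structures if necessary, $\mathcal A_1$ has an equality or order pattern, and Lemma 3 provides an $\exists$-formula $\mu$.

We match $b_0,\dots,b_n$ with elements of $J_1$, and match finitely many elements of $\bigcup_jP_j$ among themselves. Then $B(y):=\exists z.\,\mu(y,z)\wedge z\in J_1$ defines $\{b_0,\dots,b_n\}$. The formula $\nu(x,y):=\mu(x,y)\wedge x\notin J_1\wedge y\notin J_1$ defines the second matching.

For an equality pattern, let the graph have vertices $0,\dots,n$. For each edge $ij$, match a fresh element of $P_i$ with a fresh element of $P_j$. The graph is defined by
$$B(y)\wedge B(y')\wedge\exists xx'.\ \nu(x,x')\wedge\varphi(x,y)\wedge\varphi(x',y').$$

For an order pattern, choose $a_j\in P_j$ for $j\le n$, and match these as desired. Their order is defined by
$$x<y\ :=\ \exists z.\ B(z)\wedge\varphi(y,z)\wedge\neg\varphi(x,z).\tag{1}$$
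This realizes all ordered matchings.

**Case II: both are order patterns.** Let $Y$ be a set of $n+1$ elements with two linear orders. Represent the element in positions $i$ and $j$ of these orders by identifying a point of $P_i$ with a point of $P'_j$. Identify $b_0,\dots,b_n$ with elements of $K_2$, and $b'_0,\dots,b'_n$ with elements of $K_1$. Apply Lemma 2.

Now $Y=L\setminus(K_1\cup K_2)$, the $b_j$ form $L\cap K_2$, and the $b'_j$ form $L\cap K_1$. As in (1), both orders $<_1,<_2$ on $Y$ are defined by $\exists$-formulas.

Given a linear order with matched pairs $e_1,\dots,e_m$, form $Y$ by adding points $p,s_1,t_1,\dots,s_m,t_m$. The first order is the given one followed by $p,t_1,s_1,\dots,t_m,s_m$. The second order is $p,s_1,e_1,t_1,\dots,s_m,e_m,t_m$, with each pair $e_j$ listed in either order.

Among the $s_j$ and $t_j$, the two orders disagree only on the pairs $\{s_j,t_j\}$. So distinct $x,y\in Y$ are matched iff $x,y<_1p$ and
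$$\exists s,t\in Y.\ p<_1t<_1s\ \wedge\ s<_2x<_2t\ \wedge\ s<_2y<_2t.$$
Again all ordered matchings are realized. ∎

## E Proof of Lemma 5

We use two Boolean algebras of sets, in the spirit of Rubin's undecidability theorem [18].

Let $G$ be a finite graph. The *labels* of a vertex $v$ are the edges at $v$ and two further labels belonging to $v$ alone. Let $U$ be a disjoint union of countably infinite sets $U_{v,e}$, one for each vertex $v$ and each label $e$ of $v$. Partition $U$ in two ways, by $v$ and by $e$. Let $\mathcal B_1$ and $\mathcal B_2$ consist of the subsets of $U$ that differ finitely from a union of parts of the first and second partition, respectively.

We first make $U$, $\mathcal B_1$ and $\mathcal B_2$ definable by formulas that do not depend on $G$. Identify the parts of the first partition with $P_0,\dots,P_n$.

- If $\mathcal A_2$ has a set pattern, identify the parts of the second partition with $P'_0,\dots,P'_m$ and apply Lemma 2. Then $U=L$, and the instances of $\varphi$ and $\varphi'$ cut out $\mathcal B_1$ and $\mathcal B_2$.
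- Otherwise, use Lemma 3 to match the parts of the second partition bijectively with $P_{n+1},\dots,P_{n+m+1}$. Then $U$ is the set of matched points in a suitable instance of $\varphi$, and the instances of $\varphi$ cut out $\mathcal B_1$. The members of $\mathcal B_2$ are exactly the sets $\{x\in U:\exists x'.\,\mu(x,x')\wedge\varphi(x';\bar b)\}$.

We can thus quantify over both algebras. A set $A\in\mathcal B_1$ is finite iff $A\cap B\in\mathcal B_1$ for all $B\in\mathcal B_2$. One direction is clear. For the other, an infinite $A$ contains almost all of the part of some vertex $v$. Take $B=U_{v,e}$, for a label $e$ belonging to $v$ alone. Then $A\cap B$ is infinite and co-infinite in that part, so it is not in $\mathcal B_1$.

A subset of $U$ is finite iff it is contained in a finite member of $\mathcal B_1$, so finiteness of definable subsets of $U$ is expressible. We can therefore define the *atoms* of $\mathcal B_i$, meaning its infinite members that are minimal up to finite differences. Map each atom of $\mathcal B_1$ to the vertex whose part it almost equals. Two atoms represent adjacent vertices iff their intersection is finite and some atom of $\mathcal B_2$ meets both in infinite sets. This is the required formula $E$. ∎

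## F Proof of Lemma 6

Let $\Gamma_1$ be the edge pattern and $\Gamma_2$ the triangle pattern. Let $G$ be a finite 4-regular graph coloured by $1,\dots,k$, and put $N=k+4$.

Build a graph $H$ as follows. Replace each vertex of colour $t$ by a *vertex cycle* of length $t+3$. Replace each edge by a *connecting path* with $N$ edges, attaching the four paths at a cycle to distinct vertices. Then $H$ has maximum degree 3, and its cycles of length less than $N$ are exactly the vertex cycles.

**The superposition.** Let $W$ be the set of incident vertex–edge pairs $(v,e)$ of $H$. Place $W$ in $X_1$ so that the two pairs with a given $e$ form a $\Gamma_1$-edge, using a different component for each $e$. Place $W$ in $X_2$ so that the pairs with a given $v$ lie in a $\Gamma_2$-triangle, using a different component for each $v$. Identify the two copies. On distinct points of $W$, $\Gamma_1$ means "same edge" and $\Gamma_2$ means "same vertex".

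Extend the identification in stages, alternating between the two sides. At each stage, take the first unidentified element of one side. Identify it with an element of the other side whose component contains no identified point yet. Such a component exists because only finitely many points have been identified. In the limit we have a superposition.

**Defining $W$.** An *alternating walk* takes steps in $\Gamma_1$ and $\Gamma_2$ alternately. For a closed walk we require this cyclically.

Every closed alternating walk lies in $W$. Otherwise, consider its point that was identified last. This point has both a $\Gamma_1$-neighbour and a $\Gamma_2$-neighbour that were identified earlier, contrary to the construction.

Conversely, every edge of $H$ lies on a closed walk with at most $4N$ edges in which cyclically consecutive edges differ. To get one, follow a connecting path, go around the cycle at its end, return along the path, and go around the cycle at its start. So $W$ is the set of points on closed alternating walks of at most $8N$ steps. This is an $\exists$-definition.

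**Defining $G$.** Consider alternating walks in $W$ with $2m$ distinct points whose first and last steps are in $\Gamma_1$. They correspond to walks in $H$ with $m$ distinct edges. Since $H$ has maximum degree 3, those that close up with a $\Gamma_2$-step correspond to cycles.

Let $S_t(x,y)$ say that $x$ and $y$ lie on a common closed alternating walk that visits $2(t+3)$ points, each once. Put $C_t(x):=S_t(x,x)$ and $S:=\bigvee_tS_t$. Then $C_t$ defines the pairs $(v,e)$ for which $e$ lies on the cycle of a vertex of colour $t$. Let $h$ send such a pair to that vertex of $G$.

Let $E(x,y)$ say that there are $x',y'$ with $S(x,x')$ and $S(y,y')$, and distinct $z_1,\dots,z_{2N}\in W$, such that
$$x'\ \Gamma_2\ z_1\ \Gamma_1\ z_2\ \Gamma_2\ \cdots\ \Gamma_1\ z_{2N}\ \Gamma_2\ y'.$$
This gives a walk with $N$ distinct edges from the cycle of $h(x)$ to that of $h(y)$. Such a walk is too long to stay in one vertex cycle. It therefore traverses a whole connecting path, and so equals that path. Conversely, every connecting path provides such points. Thus $E$ defines adjacency. All these formulas are $\exists$-formulas computable from $k$. ∎

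## G Proof of Proposition 1

By quantifier elimination, consider $\exists\bar x\,\forall\bar y.\,\beta$ with $\beta$ quantifier-free. The unsatisfiable sentences are computably enumerable, so we enumerate the satisfiable ones.

An *inflation* is obtained from a finite set with two linear orders by replacing some points with copies of $\mathbb Q$. On each copy, the two orders either agree or are opposite. Inflations have finite descriptions and are effectively definable in $(\mathbb Q,<)$, so truth in them is decidable. It suffices to show that a satisfiable sentence holds in an inflation that is a model of $\mathrm{DLO}\oplus\mathrm{DLO}$.

Take a model with witnesses $\bar c$ for $\bar x$. Let $I_1,\dots,I_r$ list the open intervals into which $\bar c$ cuts each of the two orders. All of them are infinite. By Ramsey's theorem and compactness, an elementary extension has a sequence $(a^1_q,\dots,a^r_q)_{q\in\mathbb Q}$, indiscernible over $\bar c$, in which each map $q\mapsto a^j_q$ is injective with values in $I_j$.

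Put $B_j=\{a^j_q:j<q<j+1\}$. By indiscernibility, the $B_j$ are disjoint, and $q\mapsto a^j_q$ is monotone for both orders. Also, every point of $\bar c$ or of another $B_l$ compares in the same way with all points of $B_j$. So $\bar c\cup\bigcup_jB_j$ is an inflation. Its orders are dense without endpoints because $B_j\subseteq I_j$ for every $j$. As a substructure, it satisfies $\forall\bar y.\,\beta(\bar c,\bar y)$. ∎

## H Proof of Lemma 7

Add to $\Sigma$ constants for the elements of $\mathcal A$, and work modulo the elementary diagram $\Delta$ of $\mathcal A$. In this proof, a variable is *private* if its sort belongs to $\Sigma$ and is not $\sigma$.

A formula is *reduced* if it is built, by connectives and non-private quantifiers, from $\Sigma'$-atoms and from $\Sigma$-formulas whose free variables all have sort $\sigma$.

Let $\bar y$ be private and $\bar u$ non-private. Call $\eta(\bar u,\bar y)$ *good* if there are finitely many $\Sigma$-formulas $\alpha_j(\bar y,\bar z)$ and reduced formulas $\beta_j(\bar u,\bar z)$, with $\bar z$ fresh and of sort $\sigma$, such that
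$$\Delta\models\forall\bar y.\bigvee_j\exists\bar z.\,\alpha_j\qquad\text{and}\qquad\Delta\models\forall\bar u\bar y\bar z.\ \alpha_j\to(\eta\leftrightarrow\beta_j)\quad\text{for every }j.$$
We show that every formula is good. After flattening terms, we may assume that all atoms are pure.

- A $\Sigma'$-atom is reduced, and so is good.
- Every $\Sigma$-formula $\varphi(\bar x,\bar y)$ is good. Take a frame describing it. By $\omega$-saturation, finitely many quantifier-free frame formulas $\beta_j(\bar x,\bar z)$ yield all its instances. Let $\alpha_j$ be $\forall\bar x.\,(\varphi\leftrightarrow\beta_j)$.
- Negation and non-private quantifiers can be applied directly to the $\beta_j$. For a conjunction, use disjoint tuples $\bar z$ and take all pairs of indices.
- Let $\eta$ be good and $y$ private. Modulo $\Delta$, the formula $\exists y.\,\eta$ is equivalent to $\bigvee_j\exists\bar z.\,((\exists y.\,\alpha_j)\wedge\beta_j)$. This is good by the previous items.

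It follows that $\theta$ is equivalent modulo $\Delta$ to a reduced sentence, namely $\bigvee_j\exists\bar z.\,(\alpha_j\wedge\beta_j)$. Describe the finitely many $\Sigma$-formulas from which it is built by a single frame, of the kind provided by the level of $T$. Add a singleton set to the frame for each constant used in the descriptions. Substituting the descriptions gives $\beta$ with $\Delta\models\theta\leftrightarrow\beta[F]$.

By compactness, a finite part of $\Delta$ implies this equivalence and implies that $F$ is a frame. Let $\gamma$ be its conjunction, and replace the added constants by variables $\bar w$. ∎

## I Proof of Lemma 8

It suffices to consider countable models. Join $x$ to $f_1(x)$ and $f_2(x)$, omitting loops. This graph has maximum degree 2, so its components are cycles and finite or infinite paths. Each component can be listed as a finite or infinite sequence in which adjacent elements are at most two places apart: for a cycle or a two-way infinite path, alternate between the two directions.

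Place the $n$th component on the nodes $1^n0,1^n00,\dots$ of the binary tree. Then $f_i$ is determined by the two sets $\{x:f_i(x)=x0\}$ and $\{x:f_i(x)=x00\}$. The existence of the required model is thus a monadic second-order statement about the tree, quantifying over these sets, the domain, and the predicates. Apply Fact 2. ∎

## J Proof of Theorem 4

**Sufficiency.** Let $T$ have level 0 and be FO-gentle, and let $T'$ be FO-decidable. As in Theorem 3, it suffices to find decidable certificates for the satisfiable sentences $\theta$.

A certificate consists of $\gamma,F,\beta$ as in Lemma 7, with the identity as involution, and a proof that $\gamma\wedge\beta[F]$ implies $\theta$. It also specifies a finite size for every colour inside the union of the sets of the frame.

Let $\eta$ say that some tuple satisfies $\gamma$ and gives these sizes. Let $\eta'$ say that $\beta$ holds for some choice of sets with these sizes. Naming their elements by variables makes $\eta'$ a sentence in the signature of $T'$. Accept if
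$$\mathrm{Spec}_T(\eta)\cap\mathrm{Spec}_{T'}(\eta')\ne\emptyset.$$
This is decidable, since FO-gentleness lets us express membership in $\mathrm{Spec}_T(\eta)$ by a sentence about equality. A common cardinality gives two countable frames with the same profile, so the models can be glued into a model of $\theta$. Conversely, Lemma 7 provides an accepted certificate whenever $\theta$ is $T\oplus T'$-satisfiable.

**Necessity of level 0.** Let $T$ be FO-decidable and FO-combinable with every FO-decidable theory. By Theorem 1 applied with DLO, it has level at most 1.

If its level is 1, some countable model has an infinite and co-infinite definable subset $Z$ of sort $\sigma$. The countable random graph has an FO-decidable theory, and contains every countable graph as an induced subgraph with infinite complement. Given a finite graph $G$, superpose so that $Z$ carries $G$ together with infinitely many isolated vertices. The edge relation restricted to $Z$ then codes all graphs, contradicting Lemma 1.

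**Necessity of FO-gentleness.** For finite $n$, we can decide whether $n\in\mathrm{Spec}_T(\theta)$. By combining $T$ with the theory of an infinite set, we can decide this for $n=\aleph_0$ too. If $\aleph_0$ is not in the spectrum, then the spectrum is bounded by compactness. We search for a bound and output the spectrum.

For the other case we use a test theory. Given a sentence $\theta$ and a Turing machine $e$, let $N(\theta,e)$ be the least $n\ge1$ such that $e$ halts within $n$ steps and $n\notin\mathrm{Spec}_T(\theta)$. If there is none, put $N(\theta,e)=\aleph_0$.

The theory $T'$ has nullary predicates $R_{\theta,e}$. Its axioms say that at most one of them holds, and that $R_{\theta,e}$ forces the domain to have size $N(\theta,e)$, where $\aleph_0$ means infinite. A sentence of quantifier rank $m$ cannot distinguish sizes that are at least $m$, and $\min(N(\theta,e),m)$ is computable. So $T'$ is FO-decidable.

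Suppose $\aleph_0\in\mathrm{Spec}_T(\theta)$. By the recursion theorem, we can compute from $\theta$ a machine $e$ that halts iff $\theta\wedge R_{\theta,e}$ is $T\oplus T'$-satisfiable. If $e$ did not halt, we would have $N(\theta,e)=\aleph_0$, and this sentence would be satisfiable, a contradiction.

So $e$ halts, after some number $s$ of steps, and the sentence is satisfiable. Thus $N(\theta,e)\in\mathrm{Spec}_T(\theta)$, which forces $N(\theta,e)=\aleph_0$. Hence the spectrum contains every positive $n\ge s$, and we can compute its finite complement. ∎

## K Proof of Lemma 9

A *presentation* consists of a profile and first-order definitions of the symbols of $T$ in terms of frame symbols. It determines at most one countable structure, up to isomorphism. Every countable model of $T$ has a presentation: describe its finitely many symbols by one frame, and turn the constants into singleton sets.

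By Lemma 8, we can decide whether a presentation determines a structure with a tuple that satisfies a given $\gamma$ and makes given $\psi_1,\dots,\psi_m$ infinite. For this, name the colours and the sets $\psi_j$ by fresh predicates.

If $T$ is finitely axiomatized, add its axioms to $\gamma$. Searching through presentations enumerates the positive instances of the problem, and compactness enumerates the negative ones.

Now let $T$ be complete. An infinite frame is $\aleph_0$-categorical, since its theory determines its profile. By the Ryll-Nardzewski theorem, so is every structure defined from it on the same domain. Hence $T$ has only one countable model, and one fixed presentation answers every instance. ∎

## L Proof of Theorem 5

Item 2 is Theorem 1. The case $\ell_2\le2$ of item 1 follows from Lemma 9 and Theorem 3. We prove the equivalence in item 3 whenever $\ell_1\le1$. This also covers $\ell_1=0$, since then $k=1$, and $\mathrm{Col}_1\oplus T_2$ is just $T_2$ with a predicate that holds everywhere.

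As in Appendix K, $T_1$ is $\aleph_0$-categorical, and its countable model is defined from one of its frames, with the identity as involution. Every definable subset differs finitely from a union of colours. So $k$ exists, and is the number of infinite colours.

Suppose $T_1\oplus T_2$ is FO-decidable. Merge the finite colours into an infinite one, obtaining a definable partition into $k$ infinite sets. By $\aleph_0$-categoricity, the type of its parameters is isolated by a formula $\gamma(\bar w)$. Given a sentence $\theta$ over the signature of $\mathrm{Col}_k\oplus T_2$, substitute this partition for the $Q_j$ to obtain $\theta'(\bar w)$. Any two partitions of a countable set into $k$ infinite sets are isomorphic. Hence $\theta$ is $\mathrm{Col}_k\oplus T_2$-satisfiable iff $\exists\bar w.\,(\gamma\wedge\theta')$ is $T_1\oplus T_2$-satisfiable.

Conversely, suppose $\mathrm{Col}_k\oplus T_2$ is FO-decidable. Use certificates as in Theorem 3, applying Lemma 7 to $T_1$ only. The frame has the identity as involution, and its profile has $m$ infinite colours, where $1\le m\le k$. The condition on $T_1$ is decidable by Lemma 9.

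It remains to decide whether some model of $T_2$ has an expansion with this profile that satisfies $\beta$. Name the elements of the finite colours by distinct existentially quantified variables. Take the infinite colours to be $Q_1,\dots,Q_{m-1}$ and $Q_m\cup\dots\cup Q_k$, with the named elements removed. This turns the condition into a satisfiability question for $\mathrm{Col}_k\oplus T_2$. ∎
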